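\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\jw}{\langle w\rangle}

\title{Noncommutative Instantons for Arbitrary Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

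\begin{document}
\maketitle

\begin{abstract}
Gauge theory predicts that an ideal of $\C[z_1,\dots,z_n]$ carries a distinguished inner product in which the multiplication operators satisfy Nekrasov's equation $\sum_i[Z_i^\dagger,Z_i]=n\hbar$. In this paper, we prove this prediction for ideals whose zero locus has arbitrary dimension and arbitrary singularities.

We start from a submodule of a free module whose quotient is supported on a variety $V$ of codimension at least two. We show that it has exactly one solution which is equivalent to the Fock inner product and approaches it away from $V$. The deviation is of order at most $\sqrt\hbar/\dist(-,V)$.

The main difficulty is that $V$ reaches infinity, so the solution need not be a compact perturbation of the Fock inner product. We rewrite the equation as a monotone fixed point problem and build a barrier from coherent states. The barrier rests on a division theorem which is uniform along $V$.

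As an example, we obtain the instantons attached to plane and solid partitions with infinite legs.
\end{abstract}

\tableofcontents

\section{Introduction}
A Kobayashi-Hitchin correspondence equips an algebraic object with a canonical metric. On noncommutative $\C^n$, the object is a module over $A=\C[z_1,\dots,z_n]$ and the metric is an inner product on the module itself. The role of the Hermitian Yang-Mills equation is played by \textbf{Nekrasov's equation}
\begin{equation}\label{eq:nek}
\sum_{i=1}^n[Z_i^\dagger,Z_i]=n\hbar,
\end{equation}
where $Z_i$ is multiplication by $z_i$ and $\hbar>0$. The Fock inner product solves it on $A$. We solve it on every ideal, and more generally on every module of the following kind:

\begin{center}
\begin{tabular}{ccc}
\textbf{Submodule} & & \textbf{Unique instanton}\\
$M\subset A^r$ with $\operatorname{codim}\operatorname{supp}(A^r/M)\ge2$ & $\longmapsto$ & $h_M$, flat far from $\operatorname{supp}(A^r/M)$
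\end{tabular}
\end{center}

The precise statement is Theorem~\ref{th:main}. Below we describe the origin of the problem and the ingredients of the proof.

\paragraph*{Nekrasov's equation}
Nekrasov and Schwarz \cite{NS} described instantons on noncommutative $\C^2$ by deformed ADHM equations. Furuuchi \cite{Fur} and Nekrasov \cite{Nek1} related the rank one instantons to ideals of finite codimension inside Fock space. In higher dimension, rotationally symmetric solutions are known explicitly \cite{KS,Nek2}. A survey is \cite{ST}.

Bhattacharya and Kontsevich \cite[Section 2.3.3]{BK} view \eqref{eq:nek} as an infinite-dimensional version of King's equation \cite{King}. They record two informal conjectures of Nekrasov: the equation has a unique solution under an appropriate boundary condition, and this solution tends to a classical Hermitian Yang-Mills metric as $\hbar\to0$. Their setting consists of sheaves which are locally free outside a finite set and trivialized at infinity. Arnlind, Hoppe and Kontsevich \cite[Section 6.4]{AHK} raise the existence question for general finitely generated modules.

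\paragraph*{Instantons with legs}
Our concern is the case where the singular locus has positive dimension. This case is needed in the gauge theory behind Donaldson-Thomas invariants. In \cite{INOV}, the topological vertex is a sum over plane partitions with three infinite legs, and each partition is interpreted as an instanton on $\C^3$. Solid partitions with infinite asymptotics play the same role on $\C^4$ \cite{Nek3}. Heuristically, such an instanton approaches a lower-dimensional instanton along each leg \cite{Sza}. We know of no published existence proof.

These sheaves are singular at infinity, and their curvature is not expected to decay along the legs. The trace class boundary condition suggested in \cite{BK} is therefore not suitable. We require instead that the metric approach the Fock metric as the distance to the singular locus grows.

\paragraph*{A fixed point problem}
The inequality $\sum[Z_i^\dagger,Z_i]\ge n\hbar$ is equivalent to a family of inequalities which are linear in the inner product. They are the Bellman inequalities of a linear-quadratic control problem, in the manner of Willems \cite{Wil}. This gives an order-preserving map on inner products whose fixed points solve \eqref{eq:nek}. The Fock metric is a subsolution, so existence reduces to finding a larger supersolution. Comparison arguments of this kind are classical for Hermitian Yang-Mills metrics \cite{Ban,Don}.

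\paragraph*{The barrier}
A variety $V$ of complex codimension two is thin enough to carry a bounded superharmonic potential. Far from $V$, the module contains elements which locally approximate the basis vectors of $A^r$ to high order. We combine these two facts into a weighted norm on coherent states, whose dual is the required supersolution.

\paragraph*{Uniform division}
We have to show that the barrier is equivalent to the Fock norm. This amounts to dividing elements of $M$ by generators with $L^2$ bounds. Cohomology with bounds \cite[Section 7.6]{Hor} achieves this up to a polynomial loss, which we cannot afford. We remove the loss by observing that all translates of $M$ lie in one Quot scheme, which is compact.

\paragraph*{Uniqueness}
The ratio of two solutions might approach its supremum only at infinity along $V$. We exclude this by showing that the linearized equation loses no mass to infinity. The iteration we use is the one behind minimal quantum dynamical semigroups \cite{CF,Dav}.

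\paragraph*{Structure of the paper}
In Section~\ref{sec:prelim}, we fix the meaning of the equation and of the boundary condition. In Section~\ref{sec:fixed}, we produce a solution from a supersolution. In Section~\ref{sec:geom}, we construct the potential and the approximate basis vectors. In Section~\ref{sec:div}, we prove the division theorem. In Section~\ref{sec:super}, we assemble the supersolution. In Section~\ref{sec:inst}, we prove a comparison principle and the main theorem. Appendix~\ref{sec:ex} treats monomial ideals.

\section{Preliminaries on Nekrasov's equation}\label{sec:prelim}
This section sets up the analytic framework. In Section~\ref{sec:fock}, we collect two facts on Fock space. In Section~\ref{sec:sol}, we define solutions, subsolutions and supersolutions.

\begin{convention}\label{conv:main}
We fix $n\ge2$ and a proper submodule $M\subset A^r$. The annihilator of $A^r/M$ is denoted $I$, and its zero locus $V\subset\C^n$ is assumed to have codimension at least two. We write $\delta(w)=\dist(w,V)$. Until Section~\ref{sec:result} we put $\hbar=1$.
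\end{convention}

\subsection{Fock space}\label{sec:fock}
Put $d\mu=\pi^{-n}e^{-|w|^2}dw$, $\Delta=\sum\partial_i\db_i$ and $\jw=(1+|w|^2)^{1/2}$. Note that $\Delta\jw\le n$. The Fock space $\cF$ consists of the entire functions $\C^n\to\C^r$ which lie in $L^2(\mu)$. Hermitian forms are linear in the first argument, and we abbreviate $h(f)=h(f,f)$. For tuples $g=(g_1,\dots,g_n)$ we put $h(g)=\sum h(g_i)$. A bounded real function $\rho$ defines the \textbf{Toeplitz form}
\[ [\rho](f)=\int\rho|f|^2d\mu. \]
The Fock inner product is $h_0=[1]$.

\begin{lemma}\label{lem:cauchy}
Let $F$ be antiholomorphic on $\C^n$ and let $p$ be a polynomial of degree at most $s$. Put $|p|_w^2=\sum_\alpha|\partial^\alpha p(w)|^2$. Then
\[ |p(\db)F(w)|^2e^{-|w|^2}\le C_{n,s}\,|p|_w^2\int_{B(w,1)}|F|^2d\mu. \]
\end{lemma}
\begin{proof}
The function $\tilde F(u)=F(u)e^{-w\cdot\bar u+|w|^2/2}$ satisfies $|\tilde F(u)|^2=|F(u)|^2e^{-|u|^2+|u-w|^2}$. Its derivatives at $w$ are $\db^\alpha\tilde F(w)=e^{-|w|^2/2}((\db-w)^\alpha F)(w)$. Expand $p$ in powers of $z-w$ and apply Cauchy's estimates to $\tilde F$.
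\end{proof}

\begin{lemma}\label{lem:toeplitz}
Let $\rho=e^\psi$ be smooth and bounded, with $\nabla\psi$ and $\nabla^2\psi$ bounded. Let $f,z_if,g_i\in\cF$ and put
\[ Q_{[\rho]}(f,g)=\int\rho\Big((|w|^2-n)|f|^2-2\re\sum_iw_ig_i\cdot\bar f+|g|^2\Big)d\mu. \]
Then
\[ Q_{[\rho]}(f,g)=\int\rho\Big(\Delta\psi\,|f|^2+\sum_i|\partial_if+f\partial_i\psi-g_i|^2\Big)d\mu. \]
\end{lemma}
\begin{proof}
By approximation with Taylor polynomials, we may assume that $f$ and the $g_i$ are polynomials. Integration by parts gives
\[ \int\rho(|w|^2-n)|f|^2d\mu=\int\Delta(\rho|f|^2)d\mu,\qquad \int\rho\,w_ig_i\cdot\bar f\,d\mu=\int\rho\,g_i\cdot\overline{(\partial_if+f\partial_i\psi)}\,d\mu. \]
Now insert $\Delta(\rho|f|^2)=\rho(\Delta\psi|f|^2+\sum|\partial_if+f\partial_i\psi|^2)$.
\end{proof}

\subsection{Solutions and boundary condition}\label{sec:sol}
Let $H$ be the closure of $M$ in $\cF$. A \textbf{metric} is a Hermitian form $h$ on $H$ with $C^{-1}h_0\le h\le Ch_0$ for some $C$. The common domain of the multiplication operators is
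\[ \cV=\{f\in H\mid z_if\in H\text{ for all }i\}. \]
The map $M^n\to H$, $g\mapsto\sum z_ig_i$ is closable, since convergence in $\cF$ implies pointwise convergence. We denote its closure by $T$. For a metric $h$, let $Z_i^\dagger$ be the $h$-adjoint of $z_i\colon M\to H$. Then the adjoint of $T$ is $T^\dagger=(Z_1^\dagger,\dots,Z_n^\dagger)$, and we denote its domain by $\cD_h$.

\begin{definition}\label{def:sol}
Consider the expression $\sum h(z_if)-h(T^\dagger f)-nh(f)$. A metric $h$ is
\begin{itemize}
\item a \textbf{subsolution} if $\cV\subset\cD_h$ and the expression is nonnegative on $\cV$,
\item a \textbf{supersolution} if $\cD_h\subset\cV$ and the expression is nonpositive on $\cD_h$,
\item a \textbf{solution} if it is both.
\end{itemize}
\end{definition}

For a solution, the two sides of $\sum Z_i^\dagger Z_i=\sum Z_iZ_i^\dagger+n$ thus agree as closed quadratic forms, domains included.

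\begin{remark}\label{rem:linear}
Minimizing over $g$ shows that $h$ is a subsolution if and only if
\begin{equation}\label{eq:Q}
Q_h(f,g):=\sum_ih(z_if)-nh(f)-2\re h(Tg,f)+h(g)\ge0\qquad\text{for all }f\in\cV,\ g\in M^n.
\end{equation}
In this case we extend $Q_h$ to all $g\in H^n$ by writing $h(g,T^\dagger f)$ for $h(Tg,f)$. By Lemma~\ref{lem:toeplitz}, the Fock metric $h_0$ is a subsolution.
\end{remark}

\begin{definition}\label{def:flat}
A \textbf{decay profile} is a bounded nonincreasing function $\theta\colon[0,\infty)\to[0,\infty)$ with limit zero. A metric $h$ is \textbf{asymptotically flat} if there is a decay profile with $|h(f)-h_0(f)|\le[\theta\circ\delta](f)$ for all $f\in H$.
\end{definition}

\section{A fixed point construction}\label{sec:fixed}
In this section, we show that a supersolution above $h_0$ yields a solution. We introduce the control problem in Section~\ref{sec:traj} and iterate its value function in Section~\ref{sec:iter}.

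\subsection{Trajectories}\label{sec:traj}
\begin{definition}
A \textbf{trajectory} is a pair of measurable maps $f\colon[0,\infty)\to H$ and $g\colon[0,\infty)\to H^n$ with the following properties. For almost all $t$ we have $f(t)\in\cV$. The \textbf{cost}
\[ J_h(f,g)=\int_0^\infty e^{-nt}\Big(\sum_ih(z_if(t))+h(g(t))\Big)dt \]
is finite for one, hence for every metric $h$. For all $t$, the integral $\int_0^tg$ lies in the domain of $T$ and $f(t)=f(0)-T\int_0^tg$.
\end{definition}

\begin{lemma}\label{lem:energy}
Let $X$ be a subsolution or a Toeplitz form as in Lemma~\ref{lem:toeplitz}. For every trajectory and every $a\ge n$ we have
\[ X(f(0))+\int_0^\infty e^{-at}Q_X(f,g)\,dt=\int_0^\infty e^{-at}\Big(\sum_iX(z_if)+X(g)+(a-n)X(f)\Big)dt. \]
\end{lemma}
\begin{proof}
Let $X$ be a subsolution. Then $T^\dagger\colon\cV\to H^n$ is bounded for the graph norm of $\cV$. Hence $f\in L^2_{\mathrm{loc}}(\cV)$ and $f'\in L^2_{\mathrm{loc}}(\cV^*)$. By the Lions-Magenes lemma \cite[Lemma III.1.2]{Tem}, the function $X(f(t))$ is then absolutely continuous with derivative $-2\re X(g,T^\dagger f)$. For a Toeplitz form, the corresponding formula follows by differentiating $|f(t)(w)|^2$ and applying Fubini's theorem. In both cases
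\[ \frac{d}{dt}\big(e^{-at}X(f)\big)=e^{-at}\Big(Q_X(f,g)-\sum_iX(z_if)-X(g)-(a-n)X(f)\Big). \]
Since $nh_0(f)\le\sum h_0(z_if)$, both $e^{-at}X(f)$ and its derivative are integrable. The function therefore tends to zero, and integration gives the claim.
\end{proof}

Applied to $h_0$ and a shifted trajectory, the lemma gives $e^{-nt}h_0(f(t))\le J_{h_0}(f,g)$ for all $t$. As $T$ is closed, it follows that the trajectories form a Hilbert space under $J_h$, on which evaluation at $t=0$ is continuous.

\begin{lemma}\label{lem:heat}
Let $h$ be a supersolution and $f_0\in H$. Then $f(t)=e^{-tTT^\dagger}f_0$ and $g(t)=T^\dagger f(t)$ form a trajectory with $J_h(f,g)\le h(f_0)$. We call it the \textbf{heat trajectory} of $f_0$.
\end{lemma}
\begin{proof}
By the spectral theorem, we have $f(t)=f_0-T\int_0^tg$ and $\frac{d}{dt}h(f)=-2h(g)$. Moreover $f(t)\in\cD_h\subset\cV$ for $t>0$. The supersolution inequality gives
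\[ J_h(f,g)\le\int_0^\infty e^{-nt}\big(2h(g)+nh(f)\big)dt=h(f_0).\qedhere \]
\end{proof}

\subsection{Iterating the value function}\label{sec:iter}
\begin{proposition}\label{prop:perron}
Let $h_+\ge h_0$ be a supersolution. Then there is a solution $h$ with $h_0\le h\le h_+$.
\end{proposition}
\begin{proof}
We proceed in three steps. First we find a fixed point of the value function. Then we show that it is a subsolution, and finally that it is a supersolution.

For the first step, let $h$ be a metric and define
\[ \Phi(h)(f_0)=\min\{J_h(f,g)\mid(f,g)\text{ is a trajectory with }f(0)=f_0\}. \]
Such trajectories exist by Lemma~\ref{lem:heat}. Hence $\Phi(h)$ is the squared norm on a quotient of a Hilbert space. In particular it is a Hermitian form and the minimum is attained. The map $\Phi$ preserves order. Lemma~\ref{lem:energy} gives $\Phi(h_0)\ge h_0$ and Lemma~\ref{lem:heat} gives $\Phi(h_+)\le h_+$. The metrics $\Phi^k(h_+)$ therefore decrease to a metric $h\ge h_0$. By dominated convergence, the cost of each trajectory decreases to its cost under $h$. Exchanging two infima yields $\Phi(h)=h$.

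For the second step, let $f_0\in\cV$ and $g\in M^n$. Follow the constant control $g$ for a time $\varepsilon$ and continue optimally. This gives
\[ h(f_0)\le\int_0^\varepsilon e^{-nt}\Big(\sum_ih(z_i(f_0-tTg))+h(g)\Big)dt+e^{-n\varepsilon}h(f_0-\varepsilon Tg). \]
The derivative of the right-hand side at $\varepsilon=0$ is $Q_h(f_0,g)$. By Remark~\ref{rem:linear}, $h$ is a subsolution.

For the third step, let $f_0\in\cD_h$ and let $(f,g)$ be its optimal trajectory. By Lemma~\ref{lem:energy} we have $Q_h(f,g)=0$ for almost all $t$. For these $t$ it follows that
\begin{equation}\label{eq:opt}
g=T^\dagger f,\qquad\sum_ih(z_if)=h(T^\dagger f)+nh(f).
\end{equation}
Thus $f\in L^2_{\mathrm{loc}}(\cD_h)$ is a weak solution of $f'=-TT^\dagger f$. Such solutions are unique by the Lions-Magenes lemma, so $f(t)=e^{-tTT^\dagger}f_0$. In particular $f(t)\to f_0$ and $T^\dagger f(t)\to T^\dagger f_0$ as $t\to0$. Choose $t_k\to0$ satisfying \eqref{eq:opt}. The sequence $z_if(t_k)$ is bounded in $H$ and converges pointwise, hence weakly, to $z_if_0$. We obtain $f_0\in\cV$ and $\sum h(z_if_0)\le h(T^\dagger f_0)+nh(f_0)$, as required.
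\end{proof}

\section{Geometry of the singular locus}\label{sec:geom}
In this section, we use the codimension assumption. We construct a superharmonic potential in Section~\ref{sec:pot} and elements of $I$ which locally approximate $1$ in Section~\ref{sec:units}.

\begin{convention}\label{conv:const}
The letter $R\ge1$ denotes a length scale, to be fixed in Section~\ref{sec:barrier}. We put $\tau=1+\delta/R$. For scalar or vector-valued polynomials we put
\[ \|p\|_w^2=\sum_\alpha R^{2|\alpha|}|\partial^\alpha p(w)|^2. \]
In Sections \ref{sec:geom}--\ref{sec:super}, positive constants $c,C$ depend only on the following data: the numbers $n$ and $r$, the number and degrees of the components of $V$, an exponent $e$ with $(\sqrt I)^e\subset I$, and the Hilbert polynomial of $M$ for the degree filtration. These data are invariant under affine changes of coordinates. Dependence on $R$ is indicated by a subscript.
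\end{convention}

On polynomials of bounded degree, the $j$-th derivatives in $w$ of the form $\|\cdot\|_w^2$ are bounded by $CR^{-j}\|\cdot\|_w^2$. The same bounds hold for the induced forms on subspaces, duals and tensor products. We also have $\|pq\|_w\le C\|p\|_w\|q\|_w$.

\subsection{A superharmonic potential}\label{sec:pot}
Let $Y\subset\C^m$ be an irreducible variety of dimension $k$. Its $2k$-dimensional volume in a ball of radius $\rho$ is at most $C_m\deg(Y)\rho^{2k}$, and at least $c_m\rho^{2k}$ if the center lies on $Y$, see \cite{Chi}. Comparing volumes, a $t$-separated subset $\Lambda\subset Y$ satisfies
\begin{equation}\label{eq:count}
\#(\Lambda\cap B(w,\rho))\le C_m\deg(Y)(\rho/t)^{2k}\qquad\text{for }\rho\ge t.
\end{equation}

\begin{lemma}\label{lem:U}
Put $N=2n-1$. There is a smooth function $U$ on $\C^n$ with
\[ c\tau^{3-2n}\le U\le C\tau^{-1},\qquad-\Delta U\ge cR^{-2}U^N,\qquad|\nabla^jU|\le CR^{-j}U\quad(j=1,2). \]
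\end{lemma}
\begin{proof}
Let $\Lambda\subset V$ be a maximal $R$-separated subset. With $a=n-\frac32$, define
\[ U(w)=\sum_{x\in\Lambda}\big(1+|w-x|^2/R^2\big)^{-a}. \]
By \eqref{eq:count}, the points with $2^j\le1+|w-x|/R<2^{j+1}$ contribute at most $C2^{j(2n-4)}2^{-j(2n-3)}=C2^{-j}$. There are no such points if $2^{j+1}\le\tau$. This gives the upper bound. The bounds on derivatives hold term by term. Every term is superharmonic, because
\[ -\Delta(1+|w|^2)^{-a}=a\big(n+\tfrac12|w|^2\big)(1+|w|^2)^{-a-2}. \]
Some $x\in\Lambda$ lies within distance $R\tau$ of $w$. Its term alone gives $U\ge c\tau^{3-2n}$ and $-\Delta U\ge cR^{-2}\tau^{-N}$.
\end{proof}

\subsection{Approximate units}\label{sec:units}
The next lemma is close to the global \L ojasiewicz inequality of \cite{JKS}, which is also proved by projection.

\begin{lemma}\label{lem:loj}
Let $Y\subsetneq\C^m$ be an irreducible variety of degree at most $d$ and let $x\notin Y$. Then some polynomial of degree at most $d$ vanishes on $Y$ and has no zero in the ball $B(x,c_{m,d}\dist(x,Y))$.
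\end{lemma}
\begin{proof}
If $Y$ is a hypersurface, take its equation. Otherwise $\dim Y\le m-2$, and we normalize $x=0$ and $\dist(0,Y)=1$. Let $t<\frac14$. By \eqref{eq:count}, the part of $Y$ with $2^j\le|z|\le2^{j+1}$ is covered by $C(2^j/t)^{2m-4}$ balls of radius $t$. The complex lines through $0$ which pass within distance $t$ of one such ball form a set of measure at most $C(t/2^j)^{2m-2}$ in $\mathbb P^{m-1}$. The sum over all balls and all $j\ge0$ is at most $Ct^2$.

For small $t$, depending only on $m$ and $d$, some line through $0$ thus has distance at least $t$ from $Y$. Project orthogonally along it. The closure of the image of $Y$ is a proper irreducible subvariety of $\C^{m-1}$. It has degree at most $d$ and distance at least $t$ from $0$. We conclude by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:units}
There are constants $s_0$ and $u_0>0$, independent of $R$, and a smooth family of polynomials $v_w\in I$ of degree at most $s_0$, such that
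\[ R^j\|\nabla_w^j(v_w-1)\|_w\le CU(w)^N\quad(j=0,1,2),\qquad v_w(w)=1\ \text{ if }U(w)\le u_0. \]
\end{lemma}
\begin{proof}
Let $\tau(x)\ge2$. Multiply the polynomials from Lemma~\ref{lem:loj} over all components of $V$, take the $e$-th power and normalize the value at $x$ to $1$. The result $p^x\in I$ has bounded degree and no zero in $B(x,c\delta(x))$. Factoring it on lines through $x$ gives $|p^x-1|\le C/\tau(x)$ on $B(x,R)$. Hence $\|p^x-1\|_x\le C/\tau(x)$.

Take a partition of unity $(\chi_\nu)$ subordinate to balls $B(x_\nu,R)$, with bounded overlap and $|\nabla^j\chi_\nu|\le CR^{-j}$. On $\{\tau>3\}$, the family $\tilde p_w=\sum\chi_\nu(w)p^{x_\nu}$ satisfies $R^j\|\nabla_w^j(\tilde p_w-1)\|_w\le C/\tau$. Where $\tau$ exceeds a suitable constant $\tau_0$, the normalized family $p_w=\tilde p_w/\tilde p_w(w)$ satisfies the same bounds. Put
\[ q_w=1-(1-p_w)^{N(2n-3)}\in I. \]
Then $q_w(w)=1$ and $R^j\|\nabla_w^j(q_w-1)\|_w\le C\tau^{-N(2n-3)}\le CU^N$.

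Choose $u_0$ so small that $U\le2u_0$ implies $\tau>\tau_0$. Let $\chi$ be a smooth function which equals $1$ below $u_0$ and $0$ above $2u_0$. The family $v_w=\chi(U(w))q_w$ has the stated properties.
\end{proof}

\section{Uniform division}\label{sec:div}
In this section, we divide elements of $M$ by generators without loss in the Fock norm. We choose a resolution in Section~\ref{sec:res}, solve the problem locally in Section~\ref{sec:local} and glue in Section~\ref{sec:global}.

\subsection{A resolution compatible with translations}\label{sec:res}
Let $S=\C[z_0,\dots,z_n]$ and identify $S_d$ with the polynomials in $A$ of degree at most $d$. The homogenization of $M$ defines a subsheaf of $\mathcal O_{\mathbb P^n}^r$. Let $\Quot$ be the space of all subsheaves $\cN\subset\mathcal O^r$ with the same Hilbert polynomial. It is compact and contains all translates of $M$. For large $s$, every $\cN\in\Quot$ is $s$-regular and $H^0(\cN(s))\subset S_s^r$ depends continuously on $\cN$, see \cite{Nit}. We fix such an $s\ge s_0$.

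By regularity, the module $\bigoplus_{d\ge s}H^0(\cN(d))$ has a linear free resolution \cite{EG}. Its $k$-th term is generated by the Koszul homology
\[ E_k(\cN)=\ker\big(\Lambda^kS_1\otimes H^0(\cN(s))\to\Lambda^{k-1}S_1\otimes S_{s+1}^r\big), \]
and the differential is the Koszul differential on the exterior factor. The dimension of $E_k(\cN)$ is determined by the Hilbert polynomial. Hence $E_k(\cN)$ depends continuously on $\cN$. On the chart $z_0=1$ we obtain an exact complex of analytic sheaves
\begin{equation}\label{eq:res}
0\to\mathcal O\otimes E_{n+1}\xrightarrow{d}\cdots\xrightarrow{d}\mathcal O\otimes E_0\xrightarrow{d}\mathcal O\otimes E_{-1},\qquad E_{-1}=\C^r.
\end{equation}
At a point $w$, the last map is evaluation at $w$. The others are contraction with the evaluation functional $S_1\to\C$ at $w$. The construction therefore commutes with translations.

From now on $E_k$ refers to the sheaf of $M$. In particular $E:=E_0$ is the space of elements of $M$ of degree at most $s$, and the image of the last map is generated by $M$. Each $E_k$ inherits norms $\|\cdot\|_w$, in which $d(w)$ is bounded independently of $w$.

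\subsection{Local division}\label{sec:local}
We use Douady's theorem on privileged neighborhoods \cite[\S7]{Dou}. For a compact polycylinder $P$, let $B(P)$ be the Banach space of continuous functions on $P$ which are holomorphic in the interior. Given a finite exact complex of free analytic sheaves such as \eqref{eq:res}, the theorem provides arbitrarily small polycylinder neighborhoods $P$ of a point such that the complex $B(P)\otimes E_\bullet$ is exact and its last map has closed image.

\begin{lemma}\label{lem:local}
For every $\rho>0$ there are $\rho'\in(0,\rho)$ and $C_{R,\rho}$ with the following property. Let $x\in\C^n$ and $k\ge0$, and let $u\colon B(x,\rho)\to E_{k-1}$ be holomorphic and locally in the image of $d$. Then $u=dy$ on $B(x,\rho')$ for a holomorphic $y$ with $\sup\|y\|_x\le C_{R,\rho}\sup\|u\|_x$.
\end{lemma}
\begin{proof}
After translation, it suffices to treat $x=0$ for all $\cN\in\Quot$. By compactness, it suffices to treat all $\cN$ near a given $\cN_0$. Choose a privileged polycylinder $P\subset B(0,\rho)$ for $\cN_0$. Identify $E_k(\cN)$ with $E_k(\cN_0)$, continuously in $\cN$. The differentials $d$ and $d_0$ then act on the same Banach spaces, and $\eta=\|d-d_0\|$ is as small as we like.

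Let $y\in B(P)\otimes E_k$. By the open mapping theorem we can write $y=y_1+d_0y_2$ with $\|y_1\|\le C_1\|d_0y\|$ and $\|y_2\|\le C_1\|y\|$, where $C_1$ depends on $\cN_0$, $P$ and $R$. Consequently
\[ \|y-dy_2\|\le C_1\|dy\|+2C_1\eta\|y\|. \]
Assume $2C_1\eta\le\frac12$ and $dy\ne0$. Repeating this replacement, which does not change $dy$, we reach a preimage of $dy$ of norm at most $3C_1\|dy\|$. By Cartan's Theorem B, the given $u$ is of the form $dy$ on $B(0,\rho)$ and hence on $P$. The claim follows for any ball $B(0,\rho')\subset P$.
\end{proof}

\subsection{Global division}\label{sec:global}
The metric $\|\cdot\|_w^2e^{-|w|^2}$ on the trivial bundle with fiber $E_k$ has the curvature of $e^{-|w|^2}$, up to an error of size $CR^{-2}$. For large $R$ it is therefore uniformly Nakano positive. The H\"ormander-Demailly theorem \cite[Theorem VIII.6.1]{Dem} then states that every $\db$-closed $E_k$-valued $(0,j)$-form $G\in L^2$ with $j\ge1$ equals $\db F$ for some $F$ with $\|F\|_{L^2}\le C\|G\|_{L^2}$.

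\begin{proposition}\label{prop:div}
Let $R$ be large. For every $f\in M$ there is an entire function $g\colon\C^n\to E$ with $dg=f$ and
\[ \int\|g(w)\|_w^2\,d\mu(w)\le C_Rh_0(f). \]
\end{proposition}
\begin{proof}
We first build \v Cech cochains, then convert them into forms, and finally correct the forms by solving $\db$-equations.

Put $\rho_{-1}=1$. For $0\le k\le n+1$, let $\rho_k$ be the radius which Lemma~\ref{lem:local} assigns to $\rho_{k-1}/2$. Choose a periodic partition of unity $(\chi_\nu)$ subordinate to balls $B(x_\nu,\rho_{n+1}/4)$. Consider tuples $\sigma=(\nu_0,\dots,\nu_k)$ whose balls have a common point. Starting from $y_\emptyset=f$, we construct holomorphic maps $y_\sigma\colon B(x_{\nu_0},\rho_k)\to E_k$ with
\[ dy_\sigma=\sum_j(-1)^jy_{\sigma\setminus\nu_j}. \]
The right-hand side is defined on $B(x_{\nu_0},\rho_{k-1}/2)$. It lies in $M$ if $k=0$ and is killed by $d$ if $k\ge1$, so Lemma~\ref{lem:local} applies. For $k=n+2$ it vanishes by exactness, and we put $y_\sigma=0$. We apply the lemma after multiplying by the holomorphic unit $e^{-z\cdot\bar x+|x|^2/2}$ with $x=x_{\nu_0}$, whose modulus is comparable to $e^{-|z|^2/2}$ near $x$. By induction,
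\[ \|y_\sigma(z)\|_z^2e^{-|z|^2}\le C_R\int_{B(x_{\nu_0},C)}|f|^2d\mu. \]

Next, define $E_k$-valued $(0,k)$-forms
\[ G_k=\sum_\sigma\chi_{\nu_0}\,\db\chi_{\nu_1}\wedge\dots\wedge\db\chi_{\nu_k}\;y_\sigma. \]
Their squared $L^2$ norms are at most $C_Rh_0(f)$. From $\sum\chi_\nu=1$ we obtain $dG_0=f$ and $dG_{k+1}=\db G_k$.

Finally, put $F_{n+2}=0$. For $k=n+1,\dots,1$, the form $G_k-dF_{k+1}$ is $\db$-closed, and we solve $\db F_k=G_k-dF_{k+1}$ with $L^2$ bounds. The function $g=G_0-dF_1$ is holomorphic and has both properties.
\end{proof}

\section{The supersolution}\label{sec:super}
In this section, we construct the supersolution through its dual norm on $H^*$. In Section~\ref{sec:coh}, we represent functionals by their values on coherent states. In Section~\ref{sec:boch}, we prove a Bochner formula. In Section~\ref{sec:barrier}, we choose the parameters.

\subsection{Coherent states}\label{sec:coh}
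For $\xi\in H^*$ and $f\in M$ put
\[ X_\xi(w)(f)=\xi(fe^{z\cdot\bar w}). \]
This is antiholomorphic in $w$, and $X_\xi(pf)=p(\db)X_\xi(f)$ for $p\in A$. We mostly view $X_\xi$ as a function with values in $E^*$. Let $e_1,\dots,e_r$ be the standard basis of $A^r$. We use two families of Hermitian forms on $E^*$. The first is the dual $\gamma_w$ of $\|\cdot\|_w^2$. The second is
\[ \Gamma_w(X)=\sum_{k=1}^r|X(v_we_k)|^2+U(w)^N\gamma_w(X). \]
Note that $v_we_k\in E$ and $\Gamma\le C\gamma$. A bounded smooth function $\omega>0$ is called an \textbf{$\ell$-weight} if $|\nabla\log\omega|\le\ell$.

\begin{lemma}\label{lem:compare}
Let $\xi=h_0(-,F)$ with $F\in H$, and put $X=X_\xi$. Then $\int\gamma(X)d\mu\le Ch_0(F)$. For every $\ell$-weight $\omega$ we have
\[ \Big|\int\omega\,\Gamma(X)d\mu-[\omega](F)\Big|\le C_\ell[\omega U^N](F). \]
\end{lemma}
\begin{proof}
For $f=\sum f_ke_k$ we have $X(w)(f)=\sum f_k(\db)\bar F_k(w)$. Put $m(w)=\int_{B(w,1)}|F|^2d\mu$. By Lemma~\ref{lem:cauchy}, both $\gamma(X)e^{-|w|^2}$ and $|F|^2e^{-|w|^2}$ are at most $Cm(w)$. Applied to $v_w-1$, the same lemma gives
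\[ |X(w)(v_we_k)-\bar F_k(w)|^2e^{-|w|^2}\le CU^{2N}m(w). \]
Hence $|\Gamma(X)-|F|^2|e^{-|w|^2}\le CU^Nm(w)$. Integrate, using that $\omega U^N$ varies by a bounded factor on unit balls.
\end{proof}

Far from $V$, the form $\Gamma$ is much smaller than $\gamma$ in most directions. After integration, the two are nevertheless comparable.

\begin{lemma}\label{lem:absorb}
Let $R$ be large in terms of $\ell$. Then for every $\xi\in H^*$ and every $\ell$-weight $\omega$ we have
\[ \int\omega\,\gamma(X_\xi)d\mu\le C_\ell\int\omega\,\Gamma(X_\xi)d\mu. \]
\end{lemma}
\begin{proof}
Write $X=X_\xi$. If $U>u_0$ somewhere on $B(w,1)$, then $U(w)\ge c$ and thus $\gamma_w\le C\Gamma_w$. Assume now $U\le u_0$ on $B(w,1)$. For $f=\sum f_ke_k\in E$, the decomposition $f=\sum f_kv_we_k+(1-v_w)f$ gives
\[ X(f)=\sum_kf_k(\db)X(v_we_k)+(1-v_w)(\db)X(f). \]
Here the polynomial $v_w$ is kept fixed. Since $v_w(w)=1$, we have $|1-v_w|_w\le R^{-1}\|1-v_w\|_w\le C/R$. For $u\in B(w,1)$ we also have $\|v_w-v_u\|_u\le C/R$. Apply Lemma~\ref{lem:cauchy} and take the supremum over $\|f\|_w\le1$. The result is
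\[ \gamma_w(X(w))e^{-|w|^2}\le C\int_{B(w,1)}\big(\Gamma(X)+R^{-2}\gamma(X)\big)d\mu. \]
Multiply by $\omega$ and integrate over $w$. The integral of $\omega\gamma(X)$ is finite by Lemma~\ref{lem:compare}. For large $R$ we can therefore absorb the last term into the left-hand side.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $R$ be large. Then $|\xi(f)|^2\le C_Rh_0(f)\int\Gamma(X_\xi)d\mu$ for all $\xi\in H^*$ and $f\in M$.
\end{lemma}
\begin{proof}
Let $g$ be as in Proposition~\ref{prop:div}. We claim that
\[ \xi(f)=\int X_\xi(w)(g(w))\,d\mu(w). \]
Let $\xi$ be the restriction of $h_0(-,F)$ with $F\in\cF$. Both sides depend continuously on $F$ by Lemma~\ref{lem:compare}. It is thus enough to treat the case where $\xi$ evaluates the $k$-th component at a point $x$. Write $g=\sum g_jp_j$ in a basis $(p_j)$ of $E$, so that $f=\sum g_jp_j$ as functions. The $g_j$ lie in Fock space up to a polynomial weight and satisfy the reproducing formula. The right-hand side becomes
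\[ \sum_jp_{j,k}(x)\int g_j(w)e^{x\cdot\bar w}d\mu(w)=\sum_jp_{j,k}(x)g_j(x)=f_k(x). \]
This proves the claim. Now apply the Cauchy-Schwarz inequality and Lemma~\ref{lem:absorb} with $\omega=1$.
\end{proof}

\subsection{A Bochner formula}\label{sec:boch}
Let $\Omega_w$ be a smooth family of Hermitian forms on $E^*$. For $X,W_1,\dots,W_n\in E^*$ put
\[ \cL_\Omega(X,W)=(\Delta\Omega)(X)+2\re\sum_i(\db_i\Omega)(W_i,X)+\Omega(W). \]
This is the Laplacian at $u=w$ of the function $\Omega_u(X+\sum(u_i-w_i)W_i)$. For a real function $\psi$, the Leibniz rule gives
\begin{equation}\label{eq:conf}
\cL_{e^\psi\Omega}(X,W)=e^\psi\big(\cL_\Omega(X,W+X\partial\psi)+\Delta\psi\,\Omega(X)\big).
\end{equation}

\begin{lemma}\label{lem:curv}
We have $\cL_\Gamma(X,W)\ge-CR^{-2}U^N\gamma(X)$.
\end{lemma}
\begin{proof}
Write $|\cdot|$ for the norm of $\gamma_w$. Consider $\varphi(u)=(X+\sum(u_i-w_i)W_i)(v_ue_k)$. By Lemma~\ref{lem:units}, at $u=w$ we have
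\[ |\varphi|\le C|X|,\qquad|\Delta\varphi|\le CU^N\big(R^{-1}|W|+R^{-2}|X|\big). \]
Moreover $\Delta|\varphi|^2\ge-2|\varphi||\Delta\varphi|$. The $j$-th derivatives of $U^N\gamma$ are bounded by $CR^{-j}U^N\gamma$. Together we get
\[ \cL_\Gamma(X,W)\ge U^N\big(|W|^2-CR^{-1}|X||W|-CR^{-2}|X|^2\big). \]
Minimizing over $|W|$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:boch}
Let $X,Y_1,\dots,Y_n$ be antiholomorphic $E^*$-valued functions, bounded by a polynomial times $e^{|w|^2/2}$. Assume that $\Omega$ and its first two derivatives decay exponentially. Then
\[ \int\Big(\sum_i\Omega(\db_iX)+n\Omega(X)-2\re\sum_i\Omega(\db_iY_i,X)+\Omega(Y)\Big)d\mu=\int\cL_\Omega(X,Y-\bar wX)\,d\mu. \]
\end{lemma}
\begin{proof}
Put $\tilde\Omega=e^{-|w|^2}\Omega$. By Lemma~\ref{lem:cauchy}, the derivatives of $X$ and $Y_i$ satisfy the same type of growth bound. We may therefore integrate by parts with respect to Lebesgue measure:
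\[ \int\tilde\Omega(\db_iX)=\int(\partial_i\db_i\tilde\Omega)(X),\qquad\int\tilde\Omega(\db_iY_i,X)=-\int(\db_i\tilde\Omega)(Y_i,X). \]
The claim follows after inserting
\[ e^{|w|^2}\db_i\tilde\Omega=\db_i\Omega-w_i\Omega,\qquad e^{|w|^2}\partial_i\db_i\tilde\Omega=\partial_i\db_i\Omega-\bar w_i\db_i\Omega-w_i\partial_i\Omega+(|w_i|^2-1)\Omega.\qedhere \]
\end{proof}

\subsection{Choice of the barrier}\label{sec:barrier}
\begin{proposition}\label{prop:super}
There is a supersolution $h_+$ with $h_0\le h_+\le[1+C/(1+\delta)]$.
\end{proposition}
\begin{proof}
For a parameter $L\ge1$, define a Hermitian form on $H^*$ by
\[ K(\xi)=\int e^{-LU}\Gamma(X_\xi)\,d\mu. \]
For $0\le\varepsilon\le1$ put $\psi=-LU-\varepsilon\jw$. As long as $R\ge L$, the functions $e^\psi$ and $U^Ne^\psi$ are $\ell$-weights for an $\ell$ independent of $L$, $R$ and $\varepsilon$. We can thus first choose $L$ large, and then $R\ge L$ so large that the preceding lemmas apply. Both depend only on the data in Convention~\ref{conv:const}. The proof has three steps: we bound $K$, prove a dual inequality, and translate it back to $H$.

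For the first step, let $\xi=h_0(-,F)$ with $F\in H$. Since $U^N\le CU$, Lemma~\ref{lem:compare} gives
\[ [1-(L+C)U](F)\le K(\xi)\le[e^{-LU}(1+CU)](F)\le h_0(F), \]
provided $L\ge C$. By Lemma~\ref{lem:lower}, the form $K$ is also bounded below by a positive multiple of $h_0(F)$. Its dual $h_+$ is therefore a metric. Let $B$ be the operator with $h_+=h_0(B-,-)$, so that $K(\xi)=h_0(B^{-1}F,F)$. Then $B\ge1$, and $B-1\le\|B\|(1-B^{-1})$. We conclude
\[ h_0\le h_+\le h_0+\|B\|(L+C)[U]. \]
Since $U\le CR/(R+\delta)$, this is the stated bound.

For the second step, let $\xi,\eta_1,\dots,\eta_n\in H^*$ be functionals whose compositions with all $z_i\colon M\to M$ are again bounded. Note that $X_{\xi z_i}=\db_iX_\xi$. We claim that
\begin{equation}\label{eq:dual}
\sum_iK(\xi z_i)+nK(\xi)-2\re\sum_iK(\eta_iz_i,\xi)+\sum_iK(\eta_i)\ge0.
\end{equation}
Apply Lemma~\ref{lem:boch} to $X=X_\xi$, $Y_i=X_{\eta_i}$ and $\Omega=e^\psi\Gamma$ with $\varepsilon>0$. By \eqref{eq:conf} and Lemmas \ref{lem:U} and \ref{lem:curv}, the integrand on its right-hand side is at least
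\[ R^{-2}U^Ne^\psi\big(cL\,\Gamma(X)-C\gamma(X)\big)-n\varepsilon e^\psi\Gamma(X). \]
For large $L$, the first term has nonnegative integral by Lemma~\ref{lem:absorb}. The integral of the second term is at least $-n\varepsilon K(\xi)$. Letting $\varepsilon\to0$, we obtain \eqref{eq:dual} by dominated convergence.

For the third step, identify $H$ with $H^*$ by means of $h_+$. Then \eqref{eq:dual} states that
\[ h_+(T^\dagger f)+nh_+(f)-2\re\sum_ih_+(f,Z_i^\dagger u_i)+h_+(u)\ge0\qquad\text{for }f,u_1,\dots,u_n\in\cD_{h_+}. \]
By the Riesz theorem there are $f_1,\dots,f_n\in H$ with $h_+(f_i,u)=h_+(f,Z_i^\dagger u)$ for all $u\in\cD_{h_+}$ and
\[ \sum_ih_+(f_i)\le h_+(T^\dagger f)+nh_+(f). \]
Let $u$ represent the evaluation of one component at a point $x$. Then $u\in\cD_{h_+}$ and $Z_i^\dagger u=\bar x_iu$. This shows $f_i=z_if$. Hence $f\in\cV$, and $h_+$ is a supersolution.
\end{proof}

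\section{Noncommutative instantons}\label{sec:inst}
In this section, we combine the previous results. Section~\ref{sec:comp} provides the comparison principle needed for uniqueness, and Section~\ref{sec:result} contains the main theorem.

\subsection{A comparison principle}\label{sec:comp}
Let $h$ be a solution and $\kappa>0$. For $f_0\in H$ let $(f,g)$ be the heat trajectory with respect to $h$. We define two linear operators on bounded Hermitian forms $X$:
\[ (\mathsf GX)(f_0)=\int_0^\infty e^{-(n+\kappa)t}X(f)\,dt,\qquad(\mathsf PX)(f_0)=\int_0^\infty e^{-(n+\kappa)t}\Big(\sum_iX(z_if)+X(g)\Big)dt. \]
Both preserve order. Put $\mathsf QX=\mathsf PX+\kappa\mathsf GX-X$. For the forms admitted in Lemma~\ref{lem:energy} we have
\begin{equation}\label{eq:QX}
(\mathsf QX)(f_0)=\int_0^\infty e^{-(n+\kappa)t}Q_X(f,g)\,dt.
\end{equation}
In particular $\mathsf Qh=0$, and therefore
\begin{equation}\label{eq:tele}
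\mathsf P^mh+\kappa\sum_{k<m}\mathsf P^k\mathsf Gh=h.
\end{equation}

\begin{lemma}\label{lem:max}
If a bounded Hermitian form $X$ satisfies $X\le\mathsf PX$, then $X\le0$.
\end{lemma}
\begin{proof}
Choose $b>1$ with $b^{-1}h\le h_0\le bh$. By \eqref{eq:tele}, the forms $\mathsf P^mh$ decrease to a limit $h_\infty$. The main task is to show that $h_\infty\le(1-b^{-2})h$. For this we use the localized forms $h_\varepsilon=[e^{-\varepsilon\jw}]$.

We first check that $\mathsf P^mh_\varepsilon\to0$ pointwise. Lemma~\ref{lem:cauchy} gives $h_\varepsilon(z_if)+h_\varepsilon(\partial_if)\le C_\varepsilon h_0(f)$. Lemma~\ref{lem:toeplitz} gives $Q_{h_0}(f,g)=\sum h_0(\partial_if-g_i)$. Together they imply
\[ 0\le\mathsf Ph_\varepsilon\le2\mathsf Qh_0+C_\varepsilon'\mathsf Gh. \]
The series $\sum_k\mathsf P^k\mathsf Gh$ converges by \eqref{eq:tele}. So does $\sum_k\mathsf P^k\mathsf Qh_0$, since its terms are nonnegative and
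\[ \sum_{k<m}\mathsf P^k\mathsf Qh_0=\mathsf P^mh_0+\kappa\sum_{k<m}\mathsf P^k\mathsf Gh_0-h_0\le bh. \]
Hence $\mathsf P^mh_\varepsilon\to0$.

Next, Lemma~\ref{lem:toeplitz} gives $Q_{h_\varepsilon}(f,g)\ge-n\varepsilon h_\varepsilon(f)$. By \eqref{eq:QX} this implies $h_\varepsilon\le\mathsf Ph_\varepsilon+(\kappa+n\varepsilon)\mathsf Gh_\varepsilon$. Iterating, we find
\[ h_\varepsilon\le(\kappa+n\varepsilon)\sum_{k\ge0}\mathsf P^k\mathsf Gh_\varepsilon\le b(1+n\varepsilon/\kappa)(h-h_\infty). \]
Letting $\varepsilon\to0$ gives $b^{-1}h\le b(h-h_\infty)$, which is the desired bound on $h_\infty$.

Finally, let $\lambda=\sup X(f)/h(f)$ and suppose $\lambda>0$. Then $X\le\mathsf P^mX\le\lambda\mathsf P^mh$ for all $m$. Thus $X\le\lambda(1-b^{-2})h$, contradicting the definition of $\lambda$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $h$ be a solution and $h'$ a subsolution. If $h'\le h+[\theta\circ\delta]$ for some decay profile $\theta$, then $h'\le h$.
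\end{proposition}
\begin{proof}
We perturb $h'$ by the strict subsolution $h_-=[e^{-U}]\le h_0$. Choose $b$ with $h_0\le bh$. For $\varepsilon>0$ put
\[ X=h'+\varepsilon h_--(1+2b\varepsilon)h. \]
Then $X\le[\theta\circ\delta-\varepsilon]$. The function $\theta\circ\delta-\varepsilon$ is bounded, and it is positive only where $\delta$ is bounded. On that set $-e^{-U}\Delta U$ is bounded below by a positive constant, and it is positive everywhere, by Lemma~\ref{lem:U}. For small $\kappa>0$, Lemma~\ref{lem:toeplitz} therefore gives
\[ \kappa X(f)\le\varepsilon[-e^{-U}\Delta U](f)\le\varepsilon Q_{h_-}(f,g). \]
Use this $\kappa$ to define $\mathsf G$, $\mathsf P$ and $\mathsf Q$. From $\mathsf Qh'\ge0$, $\mathsf Qh=0$ and \eqref{eq:QX} we obtain $\mathsf QX\ge\varepsilon\mathsf Qh_-\ge\kappa\mathsf GX$. This means $X\le\mathsf PX$, so $X\le0$ by Lemma~\ref{lem:max}. Now let $\varepsilon\to0$.
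\end{proof}

\subsection{Main result}\label{sec:result}
We now restore the parameter $\hbar$. The measure $\mu$ is replaced by $d\mu_\hbar=(\pi\hbar)^{-n}e^{-|w|^2/\hbar}dw$, and the constant $n$ in Definition~\ref{def:sol} by $n\hbar$.

\begin{theorem}\label{th:main}
Let $n\ge2$ and let $M\subsetneq\C[z_1,\dots,z_n]^r$ be a submodule whose quotient has support $V$ of codimension at least two. Then:
\begin{enumerate}
\item For every $\hbar>0$, Nekrasov's equation has exactly one asymptotically flat solution $h_M$ on $M$.
\item There is a constant $C$, independent of $\hbar$, such that for all $f\in M$
\[ \int|f|^2d\mu_\hbar\ \le\ h_M(f)\ \le\ \int\Big(1+\frac{C\sqrt\hbar}{\sqrt\hbar+\dist(w,V)}\Big)|f|^2d\mu_\hbar. \]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\hbar=1$. Propositions \ref{prop:perron} and \ref{prop:super} give a solution with the stated bounds, and these bounds make it asymptotically flat. Proposition~\ref{prop:comp} applies to any two asymptotically flat solutions in either order, so they are equal.

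For general $\hbar$, the substitution $z\mapsto\sqrt\hbar z$ turns the problem into the one with $\hbar=1$ for a rescaled module. The data in Convention~\ref{conv:const} are unchanged by rescaling, so the same constant works for all $\hbar$.
\end{proof}

The second statement describes the classical limit. It squeezes $h_M$ between the $L^2$ products of two Hermitian metrics, both of which tend to the flat metric as $\hbar\to0$, uniformly at positive distance from $V$.

\begin{corollary}\label{cor:ideals}
Let $n\ge2$. Every nonzero ideal of $\C[z_1,\dots,z_n]$ carries an inner product satisfying \eqref{eq:nek}. If two ideals $J,J'$ have zero loci of codimension at least two and their instantons are unitarily equivalent, then $J=J'$.
\end{corollary}
\begin{proof}
Dividing an ideal by the greatest common divisor of its elements gives an isomorphic module. It is either $A$, which carries the Fock solution, or falls under Theorem~\ref{th:main}.

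For the second claim we may take $\hbar=1$. Let $W\colon H_J\to H_{J'}$ be a unitary intertwining the operators $Z_i^\dagger$. For $x$ outside both zero loci, the spaces $J/\mathfrak m_xJ$ and $J'/\mathfrak m_xJ'$ are one-dimensional. On both sides, the joint eigenspace of the $Z_i^\dagger$ for $\bar x$ is thus spanned by the vector representing evaluation at $x$. Hence $(Wf)(x)=\varphi(x)f(x)$ for a nowhere vanishing holomorphic function $\varphi$. It extends to an entire function without zeros, since the excluded set has codimension at least two.

Fix $0\ne p\in J$ and take $f=pe^{z\cdot\bar x-|x|^2/2}$. Boundedness of $W$ gives $|\varphi(x)p(x)|\le C|p|_x$. So $\varphi p$ is a polynomial, and $\varphi$ is a polynomial without zeros, hence constant. We obtain $H_J=H_{J'}$. A polynomial in $H_J$ lies in $J+\mathfrak m_x^k$ for all $x$ and $k$, and therefore in $J$. It follows that $J=J'$.
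\end{proof}

\begin{remark}
Uniqueness in Theorem~\ref{th:main} refers to Definitions \ref{def:sol} and \ref{def:flat}, which include equivalence with the Fock norm and equality of domains. We do not treat framings at infinity other than those given by an inclusion $M\subset A^r$. We also do not claim that every instanton arises from a module.
\end{remark}

\appendix
\section{Examples}\label{sec:ex}
This appendix spells out the theorem for monomial ideals, with $\hbar=1$.

\subsection{Partitions with infinite legs}
Let $J\subsetneq A$ be a nonzero monomial ideal whose generators have no common factor. For $n=3$, the monomials outside $J$ form a plane partition with up to three infinite legs. For $n=4$ they form a solid partition, which may be infinite along axes and coordinate planes.

By uniqueness, $h_J$ is invariant under the torus $U(1)^n$, so the monomials are orthogonal. Put $c_\alpha=h_J(z^\alpha)$ and let $\epsilon_i$ be the $i$-th unit vector. Nekrasov's equation becomes
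\begin{equation}\label{eq:discrete}
\sum_{i=1}^n\frac{c_{\alpha+\epsilon_i}}{c_\alpha}-\sum_{i:\ z^{\alpha-\epsilon_i}\in J}\frac{c_\alpha}{c_{\alpha-\epsilon_i}}=n\qquad\text{for all }z^\alpha\in J.
\end{equation}
Theorem~\ref{th:main} shows that this infinite nonlinear system has a solution with $\alpha!\le c_\alpha\le C\alpha!$.

\subsection{A thickened linear subspace}
Let $J=(z_1,\dots,z_k)^m$ with $2\le k\le n$. Here the solution is the product of the rotationally symmetric instanton on $\C^k$ \cite{KS,Nek2} with the Fock metric on $\C^{n-k}$. With $d=\alpha_1+\dots+\alpha_k\ge m$, it reads
\[ c_\alpha=\alpha!\prod_{j\ge d}\lambda_j^{-1},\qquad\lambda_j=1-\binom{m+k-1}{k}\Big/\binom{j+k}{k}. \]
Indeed, \eqref{eq:discrete} reduces to $(d+k)\lambda_d-d\lambda_{d-1}=k$ with $\lambda_{m-1}=0$. We have $c_\alpha/\alpha!=1+O(d^{1-k})$. By Jensen's inequality $[(1+\delta^2)^{-1}](z^\alpha)\ge\alpha!/(1+d+k)$, so this metric is asymptotically flat.

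For $k<n$, the ratio $c_\alpha/\alpha!>1$ does not depend on $\alpha_{k+1},\dots,\alpha_n$. Already in this simplest case, $h_J$ is not a compact perturbation of the Fock metric.

\end{document}
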